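\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divh}{div_h}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
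\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Ekman Boundary Layers with Shear-Dependent Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fast rotation limit of a 3D incompressible fluid between two no-slip plates which has, besides a fixed horizontal viscosity, a viscosity depending on the shear rate and on the distance to the plates. Power-law fluids and the Smagorinsky and mixing-length closures are included. For arbitrary data of finite energy and all but countably many horizontal periods, every weak solution converges in $L^\infty_tL^2_x$, once the inertial waves are filtered, to the unique global solution of an equation with a monotone nonlinear Ekman friction. For two dimensional data every period is allowed. We compute the friction for power-law fluids, and show that for the mixing-length closure it tends to the quadratic drag law as the roughness length vanishes. In contrast with the Newtonian case, the waves can slow down the two dimensional part of the flow.
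\end{abstract}

\tableofcontents

\section{Introduction}

We study the limit $\eps\to0$ for divergence-free solutions of
\begin{equation}\label{NSC}
\partial_tu+(u\cdot\nabla)u+\nabla\pi+\frac{e_3\wedge u}{\eps}=\mu\Delta_hu-\cE^*\sigma,
\qquad
\sigma=\eps\,\nu\Big(\frac{d}{\eps},\eps|\cE u|\Big)\cE u,
\end{equation}
in $\OO=\T^2\times(0,1)$, where $\T^2=(\R/L\Z)^2$, with $u=0$ on the two plates $\Gamma=\partial\OO$. Points are written $(x_h,z)$, the subscript $h$ marks horizontal components and derivatives, and $d=\min\{z,1-z\}$. The horizontal viscosity $\mu>0$ is fixed. The rate of strain, whose formal adjoint is $\cE^*$, may be either of
\[
\cE u=\frac{1}{\sqrt2}\big(\nabla u+\nabla u^T\big),\qquad \cE u=\partial_3u .
\]
The function $\nu(Z,s)$ is the viscosity at rescaled height $Z$ and rescaled shear rate $s$. When it is constant, \eqref{NSC} is the Navier-Stokes-Coriolis equation with vertical viscosity proportional to the Rossby number $\eps$.

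Away from the plates the solution is a two dimensional flow plus inertial waves with frequencies of order $1/\eps$. Their slowly varying amplitude $W$ will be shown to solve
\begin{equation}\label{limit}
\partial_tW+\mathcal Q(W,W)-\mu\Delta_hW+\gamma^*\tau[\gamma W]=0 .
\end{equation}
Here $\mathcal Q$ is the convective term averaged over the phases of the waves, and $\gamma W$ is the interior velocity at the plates as a function of those phases. The friction $\tau[g]$ is the stress at $Z=0$ of the nonlinear Ekman layer
\begin{equation}\label{cell}
(\partial+e_3\wedge)B=\partial_Z\big(\nu(Z,|\partial_ZB|)\,\partial_ZB\big),\qquad B|_{Z=0}=-g,
\end{equation}
in which $\partial$ is the derivative in the fast time. The main result, Theorem \ref{main}, is the strong convergence of all weak solutions of \eqref{NSC} to the unique solution of \eqref{limit}, on any time interval, with no smallness and no regularity of the data beyond finite energy. Theorem \ref{laws} identifies the friction in the two principal examples.

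\subsection{Newtonian Theory}

For $\nu\equiv\beta$ and two dimensional data, Grenier and Masmoudi \cite{GM} showed that the limit is a 2D flow with the linear damping $\sqrt{2\beta}\,w$; see also \cite{M98}. General data were treated by Masmoudi \cite{M00} in a periodic box, and by Chemin, Desjardins, Gallagher and Grenier \cite{CDGG02} between infinite plates, where the waves disperse. The monograph \cite{CDGG} also treats non-resonant periodic boxes, and Masmoudi and Rousset \cite{MR} handle isotropic viscosity under a spectral stability hypothesis. Later work covers random and resonant surface stress \cite{D,DSR}, topography \cite{CFG} and transport noise \cite{GS}. In all of these the leading order layer solves a linear equation. Each wave carries its own layer, and between flat plates the two dimensional part of the limit evolves independently of the waves.

The friction used in oceanography and meteorology is usually not linear. Since Taylor \cite{Taylor} it has been modelled by the quadratic law $C_D|u|u$, with a coefficient obtained by matching to a logarithmic layer \cite{BT}, and waves are understood to increase the drag on a current \cite{GrM}. See \cite{AS} for the role of this law in geostrophic turbulence. Its source is a turbulent viscosity which grows with the shear. To our knowledge the fast rotation limit between no-slip plates has not been justified for any shear-dependent viscosity, even for small, smooth, two dimensional data.

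The closest result is that of G\'erard-Varet \cite{GV}, who obtained a nonlinear damping for a Newtonian fluid over periodically rough plates, for well-prepared data under a smallness condition. The corresponding layer without periodicity was constructed in \cite{DGV}. There the nonlinearity comes from convection over the roughness.

\subsection{Structure of the Viscosity}

We assume throughout that $s\,\nu(Z,s)$ is continuous on $[0,\infty)^2$ and strictly increasing in $s$, and that
\begin{equation}\label{growth}
c^{-1}\big(s^{q-1}+s^{p-1}\big)\le s\,\nu(Z,s)\le c\big(s^{q-1}+s^{p-1}\big),
\qquad 1<q\le p,\quad \tfrac43\le p\le4 .
\end{equation}
This allows a Newtonian viscosity varying with height, the power law $\nu=s^{p-2}$, and the closures
\[
\nu(Z,s)=\beta+\ell(Z)^2s,\qquad \beta\ge0,
\]
with a continuous mixing length $\ell$ bounded above and below by positive constants. Constant $\ell$ is Smagorinsky's model \cite{Smag}. The choice
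\begin{equation}\label{mixing}
\nu(Z,s)=\kappa^2\min\{Z+Z_0,1\}^2\,s
\end{equation}
is Prandtl's mixing length with von K\'arm\'an constant $\kappa$ and roughness length $\eps Z_0$, capped at the height of the layer in the manner of Blackadar \cite{Black}. The powers of $\eps$ in \eqref{NSC} are those for which a layer of thickness $\eps$ exerts a stress of order one. The range of $p$ is the one for which both the velocity and the stress in the layer are locally in $L^{4/3}$, the dual of the space $L^4$ that the energy controls on the plates.

\subsection{Aspects of the Proof}

The Newtonian proofs superpose explicit layers, one for each wave, and estimate the distance to the resulting approximate solution. For \eqref{cell} there is no superposition, the layer creates every integer combination of the frequencies, and its profile need not be smooth. We therefore use a divergence-free boundary corrector, of the kind introduced by Kato \cite{Kato}, only as a test function. The waves are filtered as in \cite{Schochet}, and the layer is recovered as a two-scale limit in the sense of \cite{Ng,Allaire}. Three points make this possible.

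First, $W$ has no vertical regularity, so its trace on the plates is not defined. However, waves with the same horizontal wavenumber and different vertical wavenumbers have different frequencies. When $L$ is transcendental the distinct frequencies are rationally independent, so the phases behave as independent random variables. The trace then exists as a random series with a fourth moment.

Second, the solutions are not known to be compact in $z$. Energy at high vertical wavenumbers rotates at the inertial frequency, and we show that its Reynolds stress therefore averages to zero. The convective term in the layer is controlled through the vertical velocity, by the anisotropic estimates that also serve in \cite{GS}.

Third, the weak limit of the stress must be identified. We prove a Green's identity for the linear relation between velocity and stress in the layer. It gives an energy equality for the limit before the constitutive law is known. Comparison with the energy inequality then forces equality in Young's inequality, as in the principle of Brezis and Ekeland \cite{BE}. This yields the constitutive law and the strong convergence together.

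\section{Preliminaries}

Subsection \ref{subs spaces} fixes the function spaces, and Subsection \ref{subs phases} introduces the phases and the trace. The corrector is defined in Subsection \ref{subs corrector}, and the layer problem \eqref{cell} is solved in Subsection \ref{subs layer}. A time $T>0$ is fixed throughout.

\subsection{Functional Analytic Preliminaries}\label{subs spaces}

We write $\inner\cdot\cdot$ and $\norm\cdot$ for the inner product and norm of $L^2(\OO)$. Let $\HH$ be the space of divergence-free $f\in L^2(\OO;\R^3)$ with $f_3=0$ on $\Gamma$, and $\cP$ the orthogonal projection onto it. Set
\[
\VV=\{f\in\HH:\nabla_hf\in L^2\},\qquad
\norm f_\VV^2=\norm f^2+\norm{\nabla_hf}^2,\qquad
\norm f_*=\norm f^{1/2}\norm f_\VV^{1/2}.
\]
For $f\in\VV$ we have
\begin{equation}\label{aniso}
\norm f_{L^2_zL^4_h}\le c\norm f_*,\qquad
\norm{f_3(\cdot,z)}_{L^2_h}\le c\sqrt{d(z)}\,\norm{\nabla_hf}.
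\end{equation}
The first bound is Ladyzhenskaya's inequality on each horizontal plane. The second follows by integrating $\partial_3f_3=-\divh f_h$ from the nearer plate; see \cite[Lemma 2.1 and Subsection 3.4]{GS}. For either choice of $\cE$, divergence-free fields satisfy
\begin{equation}\label{strain}
\cE f=\iota(\partial_3f_h)+O(|\nabla_hf|),
\end{equation}
where $\iota$ is a linear isometric embedding of $\R^2$. Horizontal vectors are identified with complex numbers, so that $e_3\wedge$ is multiplication by $i$ and $a\cdot b=\operatorname{Re}(a\bar b)$.

Let $S(Z,\xi)=\nu(Z,|\xi|)\xi$ and $\Psi(Z,\xi)=\int_0^{|\xi|}s\,\nu(Z,s)\,ds$, and let $\Psi^*$ be the convex conjugate of $\Psi$ in $\xi$. We usually omit $Z$. The map $S$ is strictly monotone. Both $\Psi$ and $\Psi^*$ are increasing functions of the modulus, comparable to $|\xi|^q+|\xi|^p$ and $\min\{|\xi|^{q'},|\xi|^{p'}\}$ respectively, and
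\begin{equation}\label{young}
\Sigma\cdot\xi\le\Psi(\xi)+\Psi^*(\Sigma),\quad\text{with equality if and only if }\Sigma=S(\xi).
\end{equation}
The associated spaces, on any of the measure spaces below, are $X=L^q\cap L^p$ and its dual $X'=L^{q'}+L^{p'}$. Both are reflexive.

The space $\HH$ is the orthogonal sum of the real parts of the modes
\[
e^{ik\cdot x_h}\big(a\cos n\pi z,\ b\sin n\pi z\big),\qquad k=2\pi m/L,\quad ik\cdot a+n\pi b=0,
\]
with $m\in\Z^2$, $n\ge0$, $a\in\C^2$ and $b\in\C$. Let $\Pi_{M,N}$ be the projection onto $|m|\le M$, $n\le N$, let $\Pi_M=\Pi_{M,\infty}$, and let $\FF$ be the space of fields with finitely many modes. The skew-adjoint operator $\cA=\cP(e_3\wedge\cdot)$ preserves each mode, and a direct computation (see \cite{CDGG}) gives $\cA^2=-\lambda_{m,n}^2$ there, with
\[
\lambda_{m,n}=\frac{n\pi}{\sqrt{|k|^2+n^2\pi^2}},\qquad\lambda_{0,0}=1 .
\]
If $f$ has only modes with $|m|\le M$ and $n>N$, then $f_3$ and $(I-\cP)(e_3\wedge f)$ have norm at most $c(M/N)\norm f$. By Duhamel's formula,
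\begin{equation}\label{inertial}
\norm{f_3}+\norm{(e^{-\cA}f)_h-e^{-i}f_h}\le c\frac MN\norm f .
\end{equation}

\subsection{Phases of the Inertial Waves}\label{subs phases}

The kernel $\HH_0$ of $\cA$ consists of the horizontal, $z$-independent, divergence-free fields of zero mean. List the distinct positive values of $\lambda_{m,n}$ as $\lambda=(\lambda_1,\lambda_2,\dots)$ with $\lambda_1=1$, and let $\HH_j$ be the corresponding subspaces. Thus $\HH_1$ consists of the modes with $m=0$, and $\cA=\lambda_jJ$ on $\HH_j$ with $J^2=-I$. We write $V_j$ for the component of $V$ in $\HH_j$, and also $\bar V$ for its component in $\HH_0$ and $\tilde V=V-\bar V$.

Let $\Theta=(\R/2\pi\Z)^{\mathbb N}$, and let $\E$ denote integration against its Haar probability measure. Put
\[
\cL_\theta V=\bar V+\sum_{j\ge1}e^{-\theta_jJ}V_j,\qquad \theta^\eps(t)=t\lambda/\eps .
\]
Each $\cL_\theta$ is an isometry of $\HH$ and of $\VV$, and $\cL_{\theta^\eps(t)}=e^{-t\cA/\eps}$. The characters of $\Theta$ are $e^{il\cdot\theta}$, where $l$ is an integer sequence of finite support. We define
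\[
\partial=\sum_j\lambda_j\partial_{\theta_j},\qquad D=\partial+i,\qquad \omega_l=l\cdot\lambda+1,
\]
so that $D$ is the skew-symmetric Fourier multiplier $i\omega_l$. Let
\[
\cG=\{g\in L^4(\Theta;\C):Dg\in L^4(\Theta;\C)\}
\]
with the graph norm. Let $F_N$ take the Fej\'er mean of order $N$ in $\theta_1,\dots,\theta_N$ and average over the other variables. These operators take values in trigonometric polynomials and converge strongly to the identity on $C(\Theta)$, on $\cG$ and on $X$.

\begin{lemma}\label{averaging}
If $L$ is transcendental then the $\lambda_j$ are linearly independent over $\mathbb Q$, and for all $f\in L^1(0,T;C(\Theta))$,
\[
\int_0^Tf(t,\theta^\eps(t))\,dt\longrightarrow\E\int_0^Tf(t,\theta)\,dt .
\]
\end{lemma}

\begin{proof}
We have $\lambda_j=(1+r_jy_0)^{-1/2}$ with $y_0=4/L^2$ and distinct rationals $r_j\ge0$. Suppose that a finite sum $\sum c_j\lambda_j$ with nonzero rational coefficients vanishes, and let $r$ be the largest $r_j$ in it. Then $r>0$. The product of the functions $\sum\pm c_j(1+r_jy)^{-1/2}$ over all choices of sign is a rational function of $y$ with rational coefficients. It vanishes at $y_0$, hence identically. By analyticity one factor vanishes for all $y>-1/r$. But every factor is unbounded as $y\downarrow-1/r$, a contradiction. The second statement follows from the Riemann-Lebesgue lemma for $F_Nf$, and then for $f$.
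\end{proof}

For $V\in\FF$ let $\gamma V$ be the trace on $\Gamma$ of $\cL_\theta(V-V_1)$. It is a horizontal vector depending on $x\in\Gamma$ and $\theta$, but not on $\theta_1$. The omitted trace of $\cL_\theta V_1$ is a multiple of $e^{-i\theta_1}$, which is annihilated by $D$.

\begin{lemma}\label{trace}
The map $\gamma$ extends to $\HH$, and
\[
\norm{\gamma V}_{L^2(\Gamma;\cG)}\le c\norm V,\qquad \norm{\gamma V}_{L^4(\Gamma;\cG)}\le c\norm V_* .
\]
\end{lemma}

\begin{proof}
For $V\in\FF$ write $\gamma V=a_0+\sum_{j\ge2}(a_j\cos\theta_j-b_j\sin\theta_j)$, where $a_j$, $b_j$ are the traces of $V_j$, $JV_j$, and $b_0=0$. The terms of the sum are independent and symmetric, and $\lambda_j\le1$. Expanding the fourth powers gives
\[
\norm{\gamma V(x)}_\cG^2\le c\sum_{j\ne1}\big(|a_j(x)|^2+|b_j(x)|^2\big).
\]
For $m\neq0$ the number $\lambda_{m,n}$ is strictly increasing in $n$. So in $\HH_j$, $j\ne1$, each $m$ occurs with at most one $n$. It follows that $\norm{a_j}_{L^2(\Gamma)}\le2\norm{V_j}$ and $\norm{a_j}_{H^1(\Gamma)}\le2\norm{V_j}_\VV$, and likewise for $b_j$. This gives the first bound. By Minkowski's and Ladyzhenskaya's inequalities,
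\[
\norm{\gamma V}_{L^4(\Gamma;\cG)}^2\le c\sum_{j\neq1}\big(\norm{a_j}_{L^4}^2+\norm{b_j}_{L^4}^2\big)\le c\sum_j\norm{V_j}\norm{V_j}_\VV\le c\norm V_*^2 .\qedhere
\]
\end{proof}

We also need two-scale compactness in the following form. Let $Y_t=(0,t)\times\Gamma\times\R_+$.

\begin{lemma}\label{twoscale}
Let $L$ be transcendental, let $H$ be $\Psi$ or $\Psi^*$, and let $f^\eps:Y_T\to\C$ satisfy $\int_{Y_T}H(f^\eps)\le c$. Along a subsequence there is $f:Y_T\times\Theta\to\C$ such that
\[
\int_{Y_T}f^\eps\cdot\Phi|_{\theta=\theta^\eps(t)}\longrightarrow\E\int_{Y_T}f\cdot\Phi
\]
for every trigonometric polynomial $\Phi$ whose coefficients are bounded measurable functions of bounded support in $Y_T$. Moreover $\E\int_{Y_t}H(f)\le\liminf\int_{Y_t}H(f^\eps)$ for every $t\le T$.
\end{lemma}

\begin{proof}
Choose the subsequence so that $e^{-il\cdot\theta^\eps}f^\eps$ converges weakly for each $l$. Then the left hand side has a limit $I(\Phi)$. If $\Phi$ is supported in $Y_t$, then \eqref{young} and Lemma \ref{averaging} give
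\[
I(\Phi)-\E\int_{Y_t}H^*(\Phi)\le\liminf\int_{Y_t}H(f^\eps).
\]
Hence $I$ is bounded on a dense subspace of $X'$ or $X$ respectively, and is represented by some $f$. The supremum over $\Phi$ of the left hand side is $\E\int_{Y_t}H(f)$.
\end{proof}

\subsection{Boundary Layer Corrector}\label{subs corrector}

A \emph{profile} is a trigonometric polynomial $\Phi(\theta,x,Z)$ with coefficients in $C_c^\infty(\Gamma\times[0,\infty);\C)$. Its flux is $Q=\int_0^\infty\Phi\,dZ$. Fix a smooth $\chi$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac13,\infty)$. For $z\le\frac12$ set
\[
\cB^\eps[\Phi]=(\partial_3A,-\divh A),\quad A=\eps\chi(z)\int_0^{z/\eps}\Phi\,dZ,
\qquad \cI[\Phi]=(\chi'Q,-\chi\divh Q),
\]
using the values of $\Phi$ on the lower plate. For $z\ge\frac12$ use the mirror image of this construction with the values on the upper plate. Both fields are smooth and divergence-free, and $\cB^\eps[\Phi]=(\Phi|_{Z=0},0)$ on $\Gamma$. If $\Phi$ vanishes for $Z\ge R$ and $\eps$ is small, then
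\begin{equation}\label{expansion}
\cB^\eps[\Phi]=\big(\Phi|_{Z=d/\eps},0\big)+\eps\,\cI[\Phi]\pm\eps\Big(0,\int_{d/\eps}^\infty\divh\Phi\,dZ\Big).
\end{equation}
Here and below the upper sign refers to the lower plate. The first and last terms are supported in $\{d\le R\eps\}$. The middle term is the interior flow pumped by the layer, and the next lemma computes its effect.

\begin{lemma}\label{pumping}
For every profile $\Phi$ and every $V\in\HH$,
\[
\E\inner{\cL_\theta V}{(\partial+e_3\wedge)\cI[\Phi]}=-\int_\Gamma\E\int_0^\infty\gamma V\cdot D\Phi\,dZ .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{trace} we may take $V\in\FF$. Then $(\partial+e_3\wedge)\cL_\theta V=-\nabla\pi$ for a smooth $\pi$, and $D\gamma V=-\nabla_h\pi$ on $\Gamma$. The outward normal component of $\cI[\Phi]$ is $\divh Q$. So the left hand side equals
\[
\E\inner{\nabla\pi}{\cI[\Phi]}=\E\int_\Gamma\pi\divh Q=\E\int_\Gamma D\gamma V\cdot Q=-\E\int_\Gamma\gamma V\cdot DQ .\qedhere
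\]
\end{proof}

\subsection{The Nonlinear Ekman Layer}\label{subs layer}

In this subsection functions depend only on $(\theta,Z)\in\Theta\times\R_+$, a prime denotes $\partial_Z$, and $L$ is arbitrary. A \emph{pair} with datum $g\in\cG$ consists of $B=-g+\int_0^ZB'$, where $B'\in X$, and of $\Sigma\in X'$. To a pair we attach
\[
\Lambda(\Phi)=\E\int_0^\infty(\Sigma\cdot\Phi'-B\cdot D\Phi)\,dZ,\qquad
\mathcal M=\E\int_0^\infty\big(\Psi(B')+\Psi^*(\Sigma)\big)\,dZ .
\]
Fix a smooth $\eta$ supported in $[0,1]$ with $\eta(0)=1$, and define the wall stress $\tau\in\cG'$ by $\inner\tau h=\Lambda(-\eta h)$. Since $p,p'\ge\frac43$, we have $|B'|^{4/3}+|\Sigma|^{4/3}\le c(1+\Psi(B')+\Psi^*(\Sigma))$. H\"older's inequality gives
\begin{equation}\label{taubound}
\norm\tau_{\cG'}\le c\big(\norm g_\cG+(1+\mathcal M)^{3/4}\big).
\end{equation}
The pair is \emph{balanced} if $\Lambda(\Phi)=0$ for all profiles vanishing at $Z=0$. In terms of Fourier coefficients this means
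\begin{equation}\label{modewise}
\hat\Sigma_l'=i\omega_l\hat B_l\quad\text{for all }l .
\end{equation}
In that case $\inner\tau h=\sum_l\hat\Sigma_l(0)\cdot\hat h_l$ for trigonometric polynomials $h$. Consequently $\Lambda(\Phi)=-\inner\tau{\Phi|_{Z=0}}$ for every profile, and $\eta$ may be replaced by any compactly supported Lipschitz function equal to $1$ at $0$.

\begin{lemma}\label{green}
For a balanced pair, $\hat\Sigma_l=0$ whenever $\omega_l=0$, and
\[
\inner\tau g=\E\int_0^\infty\Sigma\cdot B'\,dZ .
\]
\end{lemma}

\begin{proof}
If $\omega_l=0$ then $\hat\Sigma_l$ is a constant in $X'(\R_+)$, so it is zero. If $\omega_l\ne0$, the $L^1(Z,Z+1)$ norms of $\hat\Sigma_l$ and of $\hat\Sigma_l''=i\omega_l\hat B_l'$ tend to zero as $Z\to\infty$. Hence $\hat\Sigma_l$ and $\hat\Sigma_l'$ tend to zero pointwise, and so does $\hat B_l$. By \eqref{modewise} we have $\hat\Sigma_l'\cdot\hat B_l=0$. In both cases therefore
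\[
\int_0^\infty\hat\Sigma_l\cdot\hat B_l'\,dZ=\hat\Sigma_l(0)\cdot\hat g_l .
\]
Summing with the Fej\'er weights gives $\E\int\Sigma\cdot F_NB'=\inner\tau{F_Ng}$, and we let $N\to\infty$.
\end{proof}

\begin{proposition}\label{friction}
For each $g\in\cG$ there is exactly one balanced pair with $\Sigma=S(B')$. Its wall stress $\tau[g]$ satisfies
\[
\norm{\tau[g]}_{\cG'}\le c\big(1+\norm g_\cG^3\big),\qquad \inner{\tau[g]-\tau[h]}{g-h}\ge0,
\]
and $(g,h)\mapsto\inner{\tau[g]}h$ is continuous on $\cG\times\cG$. If $g$ is independent of some of the $\theta_j$, then so is the pair.
\end{proposition}

\begin{proof}
The difference of two balanced pairs is balanced. So Lemma \ref{green} and the strict monotonicity of $S$ give the monotonicity of $\tau$ and the uniqueness. The last statement follows from uniqueness by translation in $\theta$.

For existence, take increasing finite dimensional spaces $\mathcal X_n$ of profiles vanishing at $Z=0$, such that every such profile is approximated from their union in $C^1$, with fixed frequencies and bounded support. For $\Phi\in\mathcal X_n$ consider the pair $B=-\eta g+\Phi$, $\Sigma=S(B')$. As $\E\,B\cdot DB=0$, we have $\Lambda(B)=\mathcal M$, that is,
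\[
\Lambda(\Phi)=\mathcal M-\inner\tau g .
\]
By \eqref{taubound} this is positive for large $\Phi\in\mathcal X_n$. Brouwer's theorem gives a pair $(B_n,\Sigma_n)$ of this form whose functional $\Lambda_n$ vanishes on $\mathcal X_n$. Then $\mathcal M_n=\inner{\tau_n}g$, and \eqref{taubound} yields $\mathcal M_n\le c(1+\norm g_\cG^4)$. A subsequence of $(B_n',\Sigma_n)$ converges weakly in $X\times X'$, and the limit defines a balanced pair. By lower semicontinuity and Lemma \ref{green},
\[
\mathcal M\le\lim\inner{\tau_n}g=\inner\tau g=\E\int_0^\infty\Sigma\cdot B'\,dZ .
\]
Thus $\Sigma=S(B')$ by \eqref{young}, and the bound on $\tau[g]$ follows from \eqref{taubound}. The same limiting argument applies to the solutions with data $g_n\to g$. It shows that $\tau[g_n]\rightharpoonup\tau[g]$, which gives the continuity.
\end{proof}

In particular, if $G\in\C$ is constant then $\tau[G]$ is a complex number, which does not depend on $L$.

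\section{The Main Result}

The results are stated in Subsection \ref{subs statement}. Subsection \ref{subs limit} treats the limit equation, and Subsection \ref{subs compact} establishes the compactness of the filtered solutions. The convergence is proved in Subsection \ref{subs proof} and the drag laws in Subsection \ref{subs laws}.

\subsection{Definitions and Statement of the Main Result}\label{subs statement}

\begin{definition}\label{weak}
A weak solution of \eqref{NSC} is a weakly continuous $u:[0,T]\to\HH$ with $\nabla_hu\in L^2_{t,x}$, $\cE u\in L^p_{t,x}$ and $u=0$ on $\Gamma$, for which there is $\sigma\in L^{p'}_{t,x}$ with the following two properties. For all $t_1\le t_2$ and all smooth divergence-free $\phi$ vanishing on $\Gamma$,
\begin{equation}\label{weakform}
\big[\inner u\phi\big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\OO\Big(u\cdot\Big(\partial_t\phi+\frac{e_3\wedge\phi}\eps\Big)+u\otimes u:\nabla\phi-\mu\nabla_hu:\nabla_h\phi-\sigma\cdot\cE\phi\Big).
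\end{equation}
For all $t\le T$,
\begin{equation}\label{energy}
\frac12\norm{u(t)}^2+\int_0^t\cD\le\frac12\norm{u(0)}^2,\qquad
\cD=\mu\norm{\nabla_hu}^2+\frac1\eps\int_\OO\Big(\Psi\Big(\frac d\eps,\eps\cE u\Big)+\Psi^*\Big(\frac d\eps,\sigma\Big)\Big).
\end{equation}
\end{definition}

If $\sigma$ is given by the formula in \eqref{NSC}, then \eqref{energy} is the usual energy inequality. So every Leray-Hopf solution is a weak solution. The wider class follows the formulation of Abbatiello and Feireisl \cite{AF}.

The averaged convective term is defined for $U,W,V\in\FF$ by
\[
b(U,W,V)=\E\inner{(\cL_\theta U\cdot\nabla)\cL_\theta W}{\cL_\theta V}=-b(U,V,W).
\]
It extends to $\VV$ by Lemma \ref{trilinear} below.

\begin{definition}
A solution of \eqref{limit} is a function $W\in C([0,T];\HH)\cap L^2(0,T;\VV)$ such that, for all $V\in\FF$,
\begin{equation}\label{limitweak}
\frac d{dt}\inner WV+b(W,W,V)+\mu\inner{\nabla_hW}{\nabla_hV}+\int_\Gamma\inner{\tau[\gamma W]}{\gamma V}=0 .
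\end{equation}
\end{definition}

\begin{theorem}\label{main}
Let $u_0^\eps\to u_0$ in $\HH$. Assume either that $L$ is transcendental, for instance $L=2\pi$, or that $u_0\in\HH_0$. Then:
\begin{enumerate}
\item For every $\eps>0$ there is a weak solution of \eqref{NSC} with initial value $u_0^\eps$.
\item There is a unique solution $W$ of \eqref{limit} with $W(0)=u_0$. It takes values in $\HH_0$ if $u_0\in\HH_0$.
\item For any weak solutions $u^\eps$ with initial values $u_0^\eps$,
\[
u^\eps-e^{-t\cA/\eps}W\longrightarrow0\quad\text{in }L^\infty(0,T;\HH)\cap L^2(0,T;\VV).
\]
\end{enumerate}
\end{theorem}

For $u_0\in\HH_0$ the solutions thus converge, without filtering, to the solution of the 2D equation
\[
\partial_tw+\cP_0\big((w\cdot\nabla_h)w+2\tau[w]\big)=\mu\Delta_hw,
\]
where $\cP_0$ is the projection onto $\HH_0$.

\begin{theorem}\label{laws}
\begin{enumerate}
\item Let $\nu=s^{p-2}$ and $a=2-2/p$. For constant $G\in\C$,
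\[
\tau[G]=a^{-a/4}e^{i\alpha}|G|^{a-1}G,\qquad \alpha=\arctan\sqrt a .
\]
\item Let $\nu$ be given by \eqref{mixing} and let $L$ be transcendental. For $g,h\in\cG$ with $g$ independent of $\theta_1$,
\[
\log^2(1/Z_0)\,\inner{\tau[g]}h\longrightarrow\kappa^2\,\E\big(|g|g\cdot h\big)\qquad\text{as }Z_0\to0 .
\]
\item In the same setting, let $u_0\in\FF$ have nonzero components in $\HH_0$ and in some $\HH_j$ with $j\ge2$. Let $W$ and $w$ solve \eqref{limit} with data $u_0$ and $\bar u_0$. If $Z_0$ is small enough, then $\inner{\bar W(t)}{\bar u_0}<\inner{w(t)}{\bar u_0}$ for all small $t>0$.
\end{enumerate}
\end{theorem}

For $p=2$ the first part returns Ekman's angle $\pi/4$ and the damping $\sqrt2\,w$ of \cite{GM}. The second part is the quadratic drag law with $C_D=\kappa^2/\log^2(1/Z_0)$. The third shows that the two dimensional part of the limit is not determined by its own initial value.

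\subsection{A Priori Estimates for the Limit Equation}\label{subs limit}

The second statement of the next lemma is Greenspan's theorem \cite{Greenspan}; see also \cite{BMN}. It shows that the waves act on $\bar W$ only through the friction.

\begin{lemma}\label{trilinear}
We have $|b(U,W,V)|\le c\norm U_*\big(\norm W_\VV\norm V_*+\norm W_*\norm V_\VV\big)$. If $V\in\HH_0\cap\VV$, then $b(W,W,V)=\inner{(\bar W\cdot\nabla_h)\bar W}V$.
\end{lemma}

\begin{proof}
Adding $\pi$ to every $\theta_j$ shows that $b(\tilde U,\tilde W,\tilde V)=0$. Hence
\[
b(U,W,V)=b(\bar U,W,V)+b(\tilde U,\bar W,V)-b(\tilde U,\bar V,\tilde W).
\]
Each term contains only horizontal derivatives and has a factor independent of $z$. So H\"older's inequality and \eqref{aniso} give the bound.

For the second statement let $W\in\FF$ and $v=\cL_\theta\tilde W$. Terms linear in $v$ have zero mean. Let $y$ be the field of zero mean with $\partial y=v$ and the same phases as $v$. Taking the curl of $(\partial+e_3\wedge)v=-\nabla\pi$ gives $\operatorname{curl}v=\partial_3y$. Integrating by parts in $\theta$,
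\[
b(\tilde W,\tilde W,V)=\E\inner{\partial_3y\wedge\partial y}V=\tfrac12\E\inner{\partial_3(y\wedge\partial y)}V .
\]
This vanishes, because $V$ is horizontal and independent of $z$ while $y\wedge\partial y$ is vertical on $\Gamma$.
\end{proof}

\begin{lemma}\label{equality}
Let $W\in L^2(0,T;\VV)$ be weakly continuous in $\HH$. Suppose that $\frac d{dt}\inner WV=F(t,V)$ for $V\in\FF$, where $F(t,\cdot)$ is linear on $\VV$ and
\[
|F(t,V)|\le f_1(t)\norm V_\VV+f_2(t)\norm V_*,\qquad f_1\in L^2,\quad f_2\in L^{4/3}.
\]
Then $W\in C([0,T];\HH)$ and $\frac12\norm{W(t)}^2=\frac12\norm{W(0)}^2+\int_0^tF(s,W(s))\,ds$.
\end{lemma}

\begin{proof}
The identity holds with $\Pi_{N,N}W$ in place of $W$. Since $\norm W_*\in L^4(0,T)$, dominated convergence applies as $N\to\infty$. The norm of $W$ is then continuous, and hence so is $W$.
\end{proof}

\begin{lemma}\label{unique}
Solutions of \eqref{limit} are determined by their initial values.
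\end{lemma}

\begin{proof}
By Lemma \ref{trace} and Proposition \ref{friction}, any solution has $\tau[\gamma W]\in L^{4/3}((0,T)\times\Gamma;\cG')$. Together with Lemma \ref{trilinear}, this allows us to apply Lemma \ref{equality} to the difference $U$ of $W$ and another solution. The friction term has a good sign, so
\[
\frac12\frac d{dt}\norm U^2+\mu\norm{\nabla_hU}^2\le|b(U,W,U)|\le\mu\norm{\nabla_hU}^2+c\big(1+\norm W_\VV^2+\norm W_*^4\big)\norm U^2 .
\]
Gr\"onwall's inequality gives $U=0$.
\end{proof}

\subsection{Compactness of the Weak Solutions}\label{subs compact}

Let $u=u^\eps$ be weak solutions with initial values bounded in $\HH$, and put $W^\eps=e^{t\cA/\eps}u^\eps$. The period $L$ is arbitrary unless otherwise stated. With $r=\min\{p,2\}$, the bounds \eqref{energy} and \eqref{strain} give
\begin{equation}\label{bounds}
\norm u_{L^\infty_tL^2_x}+\norm{\nabla_hu}_{L^2_{t,x}}\le c,\qquad
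\norm{\partial_3u}_{L^r_{t,x}}\le c\,\eps^{\frac1p-1},\qquad
\norm\sigma_{L^1_{t,x}}\to0 .
\end{equation}
In particular $\norm{u-\Pi_Mu}_{L^2_{t,x}}\le c/M$.

\begin{lemma}\label{shift}
For all fixed $R$ and $M$, as $\eps\to0$,
\[
\int_0^T\norm u_{L^2(d<R\eps)}^2\,dt\to0,\qquad
\int_0^{T-\eps}\norm{\Pi_M\big(u(t+\eps)-e^{-\cA}u(t)\big)}^2\,dt\to0 .
\]
\end{lemma}

\begin{proof}
Let $K=\eps^{-7/8}$ and $\Pi=\Pi_{M,K}$. Constants may depend on $M$. The Hausdorff-Young inequality in $z$ gives
\[
\norm{(\Pi_M-\Pi)u}\le cK^{\frac1r-\frac32}\norm{\partial_3u}_{L^r}.
\]
By \eqref{bounds} the right hand side is $O(\eps^{1/8})$ in $L^r(0,T)$. The left hand side is bounded, so
\begin{equation}\label{tail}
\norm{(\Pi_M-\Pi)u}_{L^2_{t,x}}\to0 .
\end{equation}
For $v\in\Pi\HH$ with $\norm v\le1$ we have
\[
\norm v_{L^\infty}\le cK^{1/2},\qquad \norm{\partial_3v}_{L^2_zL^\infty_h}\le cK,\qquad \norm{\partial_3v}_{L^\infty}\le cK^{3/2},
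\]
and the same holds for horizontal derivatives of $v$. Thus $\norm{\Pi u}_{L^2(d<R\eps)}^2\le cRK\eps\to0$. The first claim follows from this and \eqref{tail}, on letting $M\to\infty$ after $\eps\to0$.

For the second claim take such a $v$, and set $v(s)=e^{(t+\eps-s)\cA/\eps}v$ for $t\le s\le t+\eps$. Let $\eta_0$ be smooth and supported in $[0,1]$, with $\eta_0(0)=1$ and $\int\eta_0=0$. We use the test function
\[
\phi=v(s)+\psi,\qquad \psi=\cB^\eps\big[-\eta_0\,v(s)|_\Gamma\big].
\]
The flux vanishes, so $\psi$ is supported in $\{d\le\eps\}$. There $|\psi|+|\nabla_h\psi|+\eps|\partial_3\psi|+\eps|\partial_s\psi|\le cK^{1/2}$. Therefore
\[
\norm{\nabla_h\phi}_{L^\infty}+\norm{\sqrt d\,\partial_3\phi}_{L^2_zL^\infty_h}+\eps\norm{\nabla\phi}_{L^\infty}+\norm{\nabla\phi}_{L^1}\le cK .
\]
By \eqref{aniso}, the convective and horizontal viscous terms in \eqref{weakform} are at most $cK(1+\norm{\nabla_hu})$ at each time. Since $|\sigma|\le\Psi^*(\sigma)+c$, the stress term is at most $cK(1+\cD)$. The field $(\partial_s+\eps^{-1}e_3\wedge)v(s)$ is a gradient and does not contribute. The remaining terms involving $\psi$ are $O((K\eps)^{1/2})$ in total. Taking the supremum over $v$,
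\[
\norm{\Pi\big(u(t+\eps)-e^{-\cA}u(t)\big)}\le c(K\eps)^{1/2}+cK\int_t^{t+\eps}(1+\cD)\,ds .
\]
The right hand side tends to zero in $L^1_t$ and the left hand side is bounded. With \eqref{tail} this proves the claim.
\end{proof}

We next introduce the layer variables. For $x\in\Gamma$ and $Z<1/(2\eps)$, evaluate
\[
\xi^\eps=\pm\eps\,\iota^*\cE u,\qquad \Sigma^\eps=\pm\iota^*\sigma
\]
at the point of $\OO$ at vertical distance $\eps Z$ from $x$. Extend both by zero to larger $Z$, and let $U^\eps=\int_0^Z\xi^\eps$. As $\iota^*$ is a contraction, \eqref{energy} implies
\begin{equation}\label{layerenergy}
\frac12\norm{W^\eps(t)}^2+\mu\int_0^t\norm{\nabla_hW^\eps}^2+\int_{Y_t}\big(\Psi(\xi^\eps)+\Psi^*(\Sigma^\eps)\big)\le\frac12\norm{u^\eps(0)}^2 .
\end{equation}
By \eqref{strain} and the no-slip condition, the rescaled velocity $u_h$ differs from $U^\eps$ by $O(\sqrt\eps)$ in $L^2$ on bounded subsets of $Y_T$.

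\begin{proposition}\label{compact}
Let $V\in\FF$ and let $\Phi$ be a profile with $\Phi|_{Z=0}=-\cL_\theta V|_\Gamma$. Then, uniformly in $t_1\le t_2$ and with $\theta=\theta^\eps(t)$,
\begin{equation}\label{approx}
\begin{aligned}
\big[\inner{W^\eps}V\big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(&\int_\OO u\otimes u:\nabla\cL_\theta V-\mu\inner{\nabla_hW^\eps}{\nabla_hV}+\inner u{(\partial+e_3\wedge)\cI[\Phi]}\\
&+\int_\Gamma\int_0^\infty\big(U^\eps\cdot D\Phi-\Sigma^\eps\cdot\partial_Z\Phi\big)\,dZ\Big)dt+o(1).
\end{aligned}
\end{equation}
Along a subsequence, $W^\eps(t)\rightharpoonup W(t)$ in $\HH$ uniformly in $t$, where $W$ is weakly continuous and belongs to $L^2(0,T;\VV)$.
\end{proposition}

\begin{proof}
Insert $\phi=\cL_\theta V+\cB^\eps[\Phi]$ in \eqref{weakform} and use \eqref{expansion}. The corrector and its horizontal gradient are $O(\sqrt\eps)$ in $L^2$. The operator $\partial_t+\eps^{-1}e_3\wedge$ acts as $\eps^{-1}(\partial+e_3\wedge)$, and it turns $\cL_\theta V$ into a gradient. Applied to the three terms of \eqref{expansion}, it produces the term with $U^\eps$, the term with $\cI[\Phi]$, and errors of order $\sqrt\eps$.

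By \eqref{strain} we have $\cE\phi=\pm\eps^{-1}\iota\,\partial_Z\Phi+O(1)$. This gives the term with $\Sigma^\eps$, up to an error $c\norm\sigma_{L^1_{t,x}}$. Finally, by \eqref{aniso},
\[
\Big|\int_\OO u\otimes u:\nabla\cB^\eps[\Phi]\Big|\le c\eps+c\int_{d<R\eps}\Big(|u|^2+\frac{|u_3||u|}\eps\Big)\le c\eps+c\norm u_\VV\norm u_{L^2(d<R\eps)},
\]
which tends to zero in $L^1(0,T)$ by Lemma \ref{shift}. This proves \eqref{approx}.

Every $V\in\FF$ admits such a profile, and by \eqref{layerenergy} the integrand in \eqref{approx} is bounded in $L^{4/3}(0,T)$. The Arzel\`a-Ascoli theorem and a diagonal argument give the convergence.
\end{proof}

\begin{proposition}\label{convection}
Let $V\in\FF$, and suppose that $L$ is transcendental or that $V\in\HH_0$. Along the subsequence above,
\[
\int_\OO u\otimes u:\nabla\cL_{\theta^\eps}V\longrightarrow-b(W,W,V)\quad\text{weakly-}*\text{ in }L^\infty(0,T).
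\]
\end{proposition}

\begin{proof}
The left hand side is bounded, so it suffices to test with $\zeta\in C_c^\infty(0,T)$. Replacing $u$ by $\Pi_Mu$ costs $O(1/M)$. Write $\Pi_Mu=\Pi u+f$ with $\Pi=\Pi_{M,N}$.

As $\Pi W^\eps\to\Pi W$ uniformly, the contribution of $\Pi u\otimes\Pi u$ tends to $-\int\zeta\,b(\Pi W,\Pi W,V)$ by Lemma \ref{averaging}. If $V\in\HH_0$, only the frequencies $\pm\lambda_j$ and $\pm\lambda_j\pm\lambda_{j'}$ occur. The conclusion then holds for all $L$, because the $\lambda_j$ are positive and distinct.

Suppose that $V$ has only modes with $n\le N_0$. The cross terms then involve only the modes $N<n\le N+N_0$ of $f$. Their upper limit is at most $c\int_0^T\norm{(\Pi_M-\Pi)W}\,dt$.

It remains to treat $f\otimes f$. By \eqref{inertial} we may drop the vertical component of $f$ at a cost $O(M/N)$. Let $\rho=f_1+if_2$. Lemma \ref{shift} and \eqref{inertial} give
\begin{equation}\label{rotates}
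\norm{\rho(t+\eps)-e^{-i}\rho(t)}_{L^2_{t,x}}\le cM/N+o(1).
\end{equation}
The field $\cL_{\theta^\eps}V$ is a finite sum of terms $e^{i\omega t/\eps}v(x)$ with $v$ smooth and $\C^3$-valued and $|\omega|\le1$. Moreover $\divh v_h=0$ when $\omega=0$. For each such term,
\[
f_h\otimes f_h:\nabla_hv_h=\tfrac12|\rho|^2\divh v_h+v_+\rho^2+v_-\bar\rho^{\,2}
\]
with smooth $v_\pm$. Let $I$ be the integral of one of these three terms against $\zeta e^{i\omega t/\eps}$. Substituting $t+\eps$ for $t$ and using \eqref{rotates},
\[
I=e^{i\omega'}I+O(M/N)+o(1),
\]
where $\omega'$ is $\omega$, $\omega-2$ or $\omega+2$ respectively. If $\omega'=0$ then the term is the first one and $\omega=0$, so $I=0$. Otherwise $0<|\omega'|\le3$, so $e^{i\omega'}\ne1$ and $I=O(M/N)+o(1)$. We now let $\eps\to0$, then $N\to\infty$, then $M\to\infty$.
\end{proof}

\subsection{Proof of the Main Result}\label{subs proof}

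\begin{proof}[Proof of Theorem \ref{main}]
For the first item fix $\eps$. Take Galerkin approximations in a basis whose span is $C^1$-dense among the smooth divergence-free fields vanishing on $\Gamma$, with stress given by the formula in \eqref{NSC}. They satisfy \eqref{energy} with equality. They are therefore bounded in $L^\infty_tL^2_x\cap L^r_tW^{1,r}_x$, their stresses are bounded in $L^{p'}_{t,x}$, and their coefficients are equicontinuous in time. Since $r>\frac65$, the space $W^{1,r}$ embeds compactly in $L^2$. So a subsequence converges weakly in $\HH$ at every time and strongly in $L^2_{t,x}$. The limit, with the weak limit of the stresses, satisfies \eqref{weakform}, and it satisfies \eqref{energy} by convexity.

By Lemma \ref{unique}, the other two items will follow if every sequence $\eps\to0$ has a subsequence along which $W^\eps$ converges, in the stated norms, to a solution of \eqref{limit}. We take $W$ from Proposition \ref{compact}, so that $W(0)=u_0$. Assume first that $L$ is transcendental.

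\medskip\noindent\emph{Step 1: the limit equation with an unknown stress.}
By \eqref{layerenergy} and Lemma \ref{twoscale} we may assume that $\xi^\eps$ and $\Sigma^\eps$ have two-scale limits $\xi$ and $\Sigma$. Define
\[
B=-\gamma W+\int_0^Z\xi .
\]
For almost every $(t,x)\in(0,T)\times\Gamma$, this gives a pair $(B,\Sigma)$ with datum $\gamma W(t,x)$. Let $\Lambda$ and $\tau$ be its functional and wall stress.

We pass to the limit in \eqref{approx}. The convective term is covered by Proposition \ref{convection}. The terms with $\Sigma^\eps$ and $U^\eps$ are covered by Lemma \ref{twoscale}, after an integration by parts in $Z$ for the latter. The term with $\cI[\Phi]$ equals
\[
\inner{W^\eps}{\cL_{-\theta}\cP(\partial+e_3\wedge)\cI[\Phi]}.
\]
Its second factor ranges over a compact subset of $\HH$, so $W^\eps$ may be replaced by $W$. Lemmas \ref{averaging} and \ref{pumping} then give its limit, which supplies the term $-\gamma W$ in $B$. We obtain
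\[
\frac d{dt}\inner WV+b(W,W,V)+\mu\inner{\nabla_hW}{\nabla_hV}+\int_\Gamma\Lambda(\Phi)=0 .
\]
Take $V=0$ and $\Phi=\varphi(x)\Phi_0(\theta,Z)$, with $\Phi_0$ in a countable dense family of profiles vanishing at $Z=0$. This shows that the pair is balanced for almost every $(t,x)$. For general $V$ it follows that $\Lambda(\Phi)=\inner\tau{\cL_\theta V|_\Gamma}$. By Lemma \ref{green}, $\tau$ annihilates multiples of $e^{-i\theta_1}$, so $\Lambda(\Phi)=\inner\tau{\gamma V}$. Thus \eqref{limitweak} holds with $\tau$ in place of $\tau[\gamma W]$.

\medskip\noindent\emph{Step 2: identification of the stress.}
By \eqref{taubound} we have $\tau\in L^{4/3}((0,T)\times\Gamma;\cG')$. In view of Lemmas \ref{trace} and \ref{trilinear}, Lemma \ref{equality} applies to $W$. Using $b(W,W,W)=0$ and Lemma \ref{green}, we find that $W\in C([0,T];\HH)$ and
\begin{equation}\label{limitenergy}
\frac12\norm{W(t)}^2+\mu\int_0^t\norm{\nabla_hW}^2+\E\int_{Y_t}\Sigma\cdot\xi=\frac12\norm{u_0}^2 .
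\end{equation}
Each term on the left of \eqref{layerenergy} is lower semicontinuous, so also
\[
\frac12\norm{W(T)}^2+\mu\int_0^T\norm{\nabla_hW}^2+\E\int_{Y_T}\big(\Psi(\xi)+\Psi^*(\Sigma)\big)\le\frac12\norm{u_0}^2 .
\]
Comparing the two and using \eqref{young}, we get $\Sigma=S(\xi)$ almost everywhere. Hence $\tau=\tau[\gamma W]$, and $W$ solves \eqref{limit}.

\medskip\noindent\emph{Step 3: strong convergence.}
The last inequality is now an equality, so each of the three terms of \eqref{layerenergy} at time $T$ converges to its counterpart. In particular $\nabla_hW^\eps\to\nabla_hW$ in $L^2_{t,x}$. Let $t_\eps\to t$. Apply \eqref{layerenergy} at $t_\eps$, use lower semicontinuity on $(0,t')$ for $t'<t$, and let $t'\uparrow t$. By \eqref{limitenergy} we obtain
\[
\limsup\norm{W^\eps(t_\eps)}\le\norm{W(t)},
\]
which for $t=0$ is immediate. As $W^\eps(t_\eps)\rightharpoonup W(t)$, the convergence is strong. Since $W$ is continuous, $W^\eps\to W$ uniformly in $\HH$.

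\medskip\noindent\emph{Step 4: two dimensional data.}
Now let $u_0\in\HH_0$ and let $L$ be arbitrary. Take for $\xi$ and $\Sigma$ the ordinary weak limits of $\xi^\eps$ and $\Sigma^\eps$. In \eqref{approx} use only $V\in\FF\cap\HH_0$ and profiles independent of $\theta$. Proposition \ref{convection} still applies, and $u^\eps\rightharpoonup\bar W$ in $L^2_{t,x}$ because no $\lambda_j$ vanishes. By Lemma \ref{trilinear}, Step 1 therefore gives the same equation for $\bar W$ and these $V$, with a balanced pair that is independent of $\theta$ and has datum $\bar W$.

Since $\bar W(0)=u_0$, the equality \eqref{limitenergy} holds for $\bar W$. Steps 2 and 3 then give $\Sigma=S(\xi)$ and $W^\eps\to\bar W$ in the stated norms, so $W=\bar W$. Finally, every term of \eqref{limitweak} vanishes when $V\in\HH_j$ with $j\ge1$, because $\tau[\bar W]$ is independent of $\theta$. So $W$ solves \eqref{limit}.
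\end{proof}

\subsection{The Drag Laws}\label{subs laws}

\begin{proof}[Proof of Theorem \ref{laws}]
\emph{Part 1.} Let $c_0=a^{-a/4}e^{i\alpha}$ and $k_0=|c_0|^{p'-2}c_0$. Solve
\[
B'=-k_0|B|^{1-a}B,\qquad B(0)=-G,
\]
continuing by zero if $B$ reaches zero, and put $\Sigma=-c_0|B|^{a-1}B$. Since $(2-a)(p-1)=a$, we have $\Sigma=|B'|^{p-2}B'$. Also $|B|'=-\operatorname{Re}k_0\,|B|^{2-a}$, so $\int|B'|^p=c\int|B|^2<\infty$. Differentiating,
\[
\Sigma'=c_0\big((a-1)\operatorname{Re}k_0+k_0\big)B=|c_0|^{p'}e^{i\alpha}(a\cos\alpha+i\sin\alpha)B=iB,
\]
because $a\cos\alpha+i\sin\alpha=i\sqrt a\,e^{-i\alpha}$ and $|c_0|^{p'}=a^{-1/2}$. So this is the pair of Proposition \ref{friction}, and $\tau[G]=\Sigma(0)$.

\medskip\noindent\emph{Part 2.} We use the variable $y=Z+Z_0$ and set
\[
N=\log(1/Z_0),\qquad \delta=N^{-4},\qquad N'=\log(\delta/Z_0)\sim N,\qquad A=N^2\inner{\tau[g]}g .
\]
Norms $\norm\cdot_s$ are those of $L^s(\Theta)$, and constants depend only on $\kappa$ and a bound for $\norm g_\cG$. For $y\le1$ we have $\Sigma\cdot B'=\kappa^2y^2|B'|^3=|\Sigma|^{3/2}/(\kappa y)$. By Lemma \ref{green} and H\"older's inequality,
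\begin{equation}\label{loglayer}
\norm{B(y_2)-B(y_1)}_3^3\le\frac{A\log^2(y_2/y_1)}{\kappa^2N^2},\qquad Z_0\le y_1\le y_2\le1 .
\end{equation}
Compute the wall stress with the cut-off $\eta=\log_+(\delta/y)/N'$. By \eqref{loglayer},
\begin{equation}\label{logtest}
N^2\inner{\tau[g]}h=\E(P\cdot h)+O\big(N^{-2}(1+A^{1/3})\norm h_\cG\big),\qquad
P=\frac{N^2}{N'}\int_{Z_0}^\delta\Sigma\,\frac{dy}y .
\end{equation}
Jensen's inequality gives $\norm P_{3/2}^{3/2}\le\kappa AN/N'$. Taking $h=g$ in \eqref{logtest}, we deduce that $A$ is bounded and that
\[
\limsup A\le\kappa^2\norm g_3^3,\qquad \limsup\norm P_{3/2}\le\kappa^2\norm g_3^2 .
\]

For the lower bound, note that $B$ is independent of $\theta_1$. By Lemma \ref{averaging}, it has only Fourier modes with $\omega_l\ne0$. On $\frac12<y<1$ we have $\Sigma\to0$ in $L^{3/2}$ and $B'\to0$ in $L^3$. So \eqref{modewise} gives $\hat B_l|_{y=1}\to0$ for each $l$. By \eqref{loglayer}, $B|_{y=1}$ is bounded in $L^3$ and $B|_{y=\delta}-B|_{y=1}\to0$ in $L^3$. Hence $B|_{y=\delta}-B|_{y=Z_0}\rightharpoonup g$, and \eqref{loglayer} yields $\liminf A\ge\kappa^2\norm g_3^3$.

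Any weak limit $P_0$ of $P$ in $L^{3/2}$ thus satisfies $\E(P_0\cdot g)=\kappa^2\norm g_3^3$ and $\norm{P_0}_{3/2}\le\kappa^2\norm g_3^2$. The case of equality in H\"older's inequality gives $P_0=\kappa^2|g|g$, and \eqref{logtest} concludes.

\medskip\noindent\emph{Part 3.} For nonzero $G,v\in\C$,
\begin{align*}
&\tfrac12\big(|G+v|(G+v)+|G-v|(G-v)\big)\cdot G\\
&\qquad=\tfrac12\big(|G+v|+|G-v|\big)|G|^2+\tfrac12\big(|G+v|-|G-v|\big)\,v\cdot G>|G|^3 .
\end{align*}
Indeed the first term is at least $|G|^3$, strictly so if $v\cdot G=0$, and the second is positive if $v\cdot G\ne0$. Take $G=\bar u_0$ and $v=\gamma\tilde u_0$. These are nonzero almost everywhere, and $v$ has a symmetric law. By Part 2, the uniform bound contained in \eqref{logtest}, and dominated convergence,
\begin{equation}\label{moredrag}
\int_\Gamma\inner{\tau[\gamma u_0]}{\bar u_0}>\int_\Gamma\inner{\tau[\bar u_0]}{\bar u_0}
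\end{equation}
for all small $Z_0$.

Fix such a $Z_0$. As $p=3$, the exponent $\frac34$ in \eqref{taubound} improves to $\frac23$, which gives $\norm{\tau[g]}_{\cG'}\le c(1+\norm g_\cG^2)$. By Lemma \ref{trace}, $\gamma W\in C([0,T];L^2(\Gamma;\cG))$. With Proposition \ref{friction}, it follows that the friction term in \eqref{limitweak} is continuous in time when $V=\bar u_0$. The convective and viscous terms are continuous too, since their derivatives can be moved onto $\bar u_0$. So $\inner W{\bar u_0}$ is continuously differentiable, and by Lemma \ref{trilinear},
\[
\frac d{dt}\inner{\bar W}{\bar u_0}\Big|_{t=0}=-\mu\norm{\nabla_h\bar u_0}^2-\int_\Gamma\inner{\tau[\gamma u_0]}{\bar u_0}.
\]
The same holds for $w$, with $\bar u_0$ in place of $\gamma u_0$. The claim follows from \eqref{moredrag}.
\end{proof}

We close with the limits of the argument. It gives no rate of convergence, and it needs $\mu$ to stay positive. For algebraic $L$ and three dimensional data the phases may be dependent and resonant triads may occur, and we make no claim in that case. The quadratic law is obtained in the iterated limit, $\eps\to0$ followed by $Z_0\to0$. For fixed $Z_0$ the friction is the operator $\tau$ of Proposition \ref{friction}.

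\end{document}
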